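\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tP}{\widetilde{P}}

\title[Sharp wave estimates on dimension stable spaces]{Sharp estimates for the wave equation on dimension stable spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $p$, $b$ and $\beta$ for which the wave multiplier of order $-b$ maps the dimension stable space $DS_\beta(\R^n)$, $n\geq2$, into $L^p(\R^n)$. At the critical order the estimate holds for every $\beta>0$ when $1<p<\infty$, exactly for $\beta>n-1$ when $p=\infty$, and only for $\beta=n$ when $p=1$. The local $L^1$ estimate holds exactly for $\beta>1$, and it extends to Fourier integral operators. This answers three questions of Basak and Spector and corrects the case $p=1$ of their main theorem. We also find the exact ranges for the Cauchy problem, for divergence free measures, and for gradients.
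\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Let $n\geq 2$ and $b\in\R$. For $\mu$ in the space $M_b(\R^n)$ of finite Radon measures, write $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$, and let $T_b\mu$ be the tempered distribution given by
\begin{align*}
\widehat{T_b\mu}(\xi)=(1+4\pi^2|\xi|^2)^{-b/2}e^{i|\xi|}\,\widehat\mu(\xi).
\end{align*}
The critical order for estimates in $L^p(\R^n)$ is
\begin{align*}
b_p=\frac{n+1}{2}-\frac1p,\qquad\text{so that}\qquad b_1=\frac{n-1}{2},\quad b_\infty=\frac{n+1}{2}.
\end{align*}
The classical result is due to Miyachi \cite{M2}; see also \cite{M1,Peral}.

\begin{theorem}[Miyachi]
Let $p\in[1,\infty]$. Then $T_b$ is bounded from $L^1(\R^n)$ to $L^p(\R^n)$ if $b>b_p$, and from the Hardy space $\mathcal H^1(\R^n)$ to $L^p(\R^n)$ if $b\geq b_p$.
\end{theorem}

Seeger, Sogge and Stein \cite{SSS} extended the bound from $\mathcal H^1$ to $L^1$ to Fourier integral operators of order $-b_1$, and Tao \cite{Tao} proved that these operators are of weak type $(1,1)$.

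Between $\mathcal H^1$ and $M_b$ lies the decreasing scale of dimension stable spaces $DS_\beta(\R^n)$, $0<\beta\leq n$, of Spector and Stolyarov \cite{SS}, with $DS_n=\mathcal H^1$. We recall the definition in Section \ref{prelim}. Basak and Spector \cite{BS} discovered that the critical estimate persists on part of this scale.

\begin{theorem}[Basak--Spector]\label{thm-BS}
The operator $T_{b_p}$ is bounded from $DS_\beta(\R^n)$ to $L^p(\R^n)$ if $2\leq p<\infty$ and $\beta>0$; if $1<p<2$, $n\geq3$ and $\beta>n-1$; and if $1<p<2$, $n=2$ and $\beta>2/p$.
\end{theorem}

They asked for the optimal range of $\beta$ when $p<2$, whether some $\beta<2$ is admissible when $p=1$ and $n=2$, and whether some $\beta<n$ is admissible when $p=\infty$. Our main result settles these questions.

\begin{theorem}\label{thm-main}
Let $n\geq2$, $p\in[1,\infty]$, $\beta\in(0,n]$ and $b\in\R$. There is a constant $C$ such that
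\begin{align*}
\|T_b\mu\|_{L^p(\R^n)}\leq C\|\mu\|_{DS_\beta(\R^n)}\qquad\text{for all }\mu\in DS_\beta(\R^n)
\end{align*}
if and only if either $b>b_p$, or $b=b_p$ and one of the following holds:
\begin{enumerate}
\item[(i)] $1<p<\infty$;
\item[(ii)] $p=\infty$ and $\beta>n-1$;
\item[(iii)] $p=1$ and $\beta=n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.5 of \cite{BS} also asserts the critical estimate for $p=1$, $n\geq3$ and $\beta>n-1$. By Theorem \ref{thm-main}, this fails unless $\beta=n$. The proof of \cite[Lemma 4.1]{BS} sums a geometric series of ratio $2^{-(1-1/p)(\beta-n+1)}$, which diverges at $p=1$. Proposition \ref{prop-large} below gives an explicit counterexample.
\end{remark}

In case (i) we obtain a stronger estimate on the Besov--Lorentz scale. Here $P_j$, $j\geq0$, are the inhomogeneous Littlewood--Paley projections.

\begin{theorem}\label{thm-besov}
Let $1<p<\infty$ and $\beta\in(0,n]$. There is a constant $C=C(n,p,\beta)$ such that, for all $\mu\in DS_\beta(\R^n)$,
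\begin{align*}
\|T_{b_p}\mu\|_{L^{p,1}(\R^n)}\leq\sum_{j\geq0}\|P_jT_{b_p}\mu\|_{L^{p,1}(\R^n)}\leq C\|\mu\|_{DS_\beta(\R^n)}.
\end{align*}
\end{theorem}

For $p=1$ there are two different obstructions. One occurs at large scales and costs exactly a logarithm. The other is local, and disappears precisely when $\beta>1$.

\begin{theorem}\label{thm-local}
If $\beta\in(1,n]$, there is a constant $C=C(n,\beta)$ such that
\begin{align}\label{local}
\int_E|T_{b_1}\mu|\,dx\leq C\log(2+|E|)\,\|\mu\|_{DS_\beta(\R^n)}
\end{align}
for all $\mu\in DS_\beta(\R^n)$ and all sets $E$ of finite measure. If $1<\beta<n$, the norm of $T_{b_1}\colon DS_\beta(\R^n)\to L^1(B(0,R))$ is comparable to $\log R$ for large $R$. If $\beta\leq1$, then $T_{b_1}$ is not bounded from $DS_\beta(\R^n)$ to $L^1(B(0,1))$.
\end{theorem}

The local estimate does not depend on translation invariance. Consider a Fourier integral operator of order $-b$ as in \cite[Chapter IX, \S3]{Stein}, that is,
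\begin{align*}
\mathcal Af(x)=\int_{\R^n}e^{2\pi i\varphi(x,\xi)}\sigma(x,\xi)\widehat f(\xi)\,d\xi .
\end{align*}
Here $\sigma\in S^{-b}_{1,0}$ has compact support in $x$, and $\varphi$ is real, smooth for $\xi\neq0$ and homogeneous of degree one in $\xi$, with $\det\partial_x\partial_\xi\varphi\neq0$ on the closed conic support of $\sigma$. The next result enlarges the Hardy space in the theorem of Seeger, Sogge and Stein.

\begin{theorem}\label{thm-fio}
A Fourier integral operator of order $-b_p$ is bounded from $DS_\beta(\R^n)$ to $L^p(\R^n)$ if $p=1$ and $\beta>1$, and also if $1<p\leq2$ and $\beta>0$.
\end{theorem}

The condition $\beta>1$ is sharp by Theorem \ref{thm-local}.

\subsection{Applications to the Wave Equation with Measure Data}
The solution of $u_{tt}=\Delta u$ with $u(\cdot,0)=f$ and $u_t(\cdot,0)=g$ is
\begin{align*}
u(\cdot,t)=\cos(t\sqrt{-\Delta})f+\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}g.
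\end{align*}
The fixed-time estimate considered in \cite{BS} is
\begin{align}\label{cauchy}
\|u(\cdot,t)\|_{L^p}\leq \frac{C}{t^{n/p'}}\Big(\|(I-t^2\Delta)^{\frac{b_p}2}f\|_{DS_\beta}+\|t(I-t^2\Delta)^{\frac{b_p-1}2}g\|_{DS_\beta}\Big),\quad t>0.
\end{align}

\begin{theorem}\label{thm-cauchy}
The estimate \eqref{cauchy} holds for all $f,g$ if and only if $(p,\beta)$ satisfies one of (i)--(iii) in Theorem \ref{thm-main}. If one of the two data is required to vanish, the range is the same, with exactly the following exceptions.
\begin{enumerate}
\item[(a)] If $g=0$ and $n\equiv1\pmod 4$, or $f=0$ and $n\equiv3\pmod4$, then the estimate for $p=1$ holds if and only if $\beta>1$.
\item[(b)] If $g=0$ and $n\equiv3\pmod 4$, or $f=0$ and $n\equiv1\pmod4$, then the estimate for $p=\infty$ holds for every $\beta$.
\end{enumerate}
\end{theorem}

In particular, the inequality $\|u(\cdot,t)\|_{L^1}\leq Ct\|g\|_{DS_\beta}$ stated in \cite{BS} for $n=3$, $f=0$ and $\beta>2$ is correct, and extends to $\beta>1$.

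The motivating examples for the spaces $DS_\beta$ are divergence free measures, which belong to $DS_1$, and gradients of $BV$ functions, which belong to $DS_{n-1}$. (Strichartz estimates which exploit a divergence constraint were obtained by Chanillo and Yung \cite{CY}.) These two values of $\beta$ are the thresholds found above, so one may ask whether the differential constraint restores the missing endpoints.

\begin{theorem}\label{thm-constraint}
Let $n\geq2$ and $p\in[1,\infty]$.
\begin{enumerate}
\item[(a)] The estimate $\|T_{b_p}F\|_{L^p}\leq C|F|(\R^n)$ holds for all $F\in M_b(\R^n;\R^n)$ with $\operatorname{div}F=0$ if and only if $1<p<\infty$.
\item[(b)] The estimate $\|T_{b_p}Du\|_{L^p}\leq C|Du|(\R^n)$ holds for all $u\in BV(\R^n)$ if and only if $1<p<\infty$, or $p=1$ and $n\geq3$.
\end{enumerate}
\end{theorem}

Section \ref{prelim} contains estimates for atoms and an asymptotic formula for the kernel. Sections \ref{sec-mid}, \ref{sec-infty} and \ref{sec-one} treat $1<p<\infty$, $p=\infty$ and $p=1$ respectively. In Section \ref{sec-proofs} we deduce the remaining theorems.

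\section{Preliminaries}\label{prelim}
We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on the fixed parameters and the operator, and we abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. Surface measure on $S^{n-1}$ is denoted by $\omega$. The image of a measure $\mu$ under $x\mapsto\delta x$ is denoted by $\mu_\delta$; for functions, $f_\delta=\delta^{-n}f(\cdot/\delta)$. We fix a nonnegative $\rho\in C_c^\infty(B(0,1))$ with integral one.

\begin{definition}[\cite{SS}]
A measure $a\in M_b(\R^n)$ is a $\beta$-atom adapted to an axis-parallel cube $Q$ of side length $\ell$ if
\begin{align*}
\operatorname{supp}a\subset Q,\quad a(Q)=0,\quad |a|(\R^n)\leq1,\quad \sup_{t>0}t^{(n-\beta)/2}\|e^{t\Delta}a\|_\infty\leq\ell^{-\beta}.
\end{align*}
The space $DS_\beta(\R^n)$ consists of the weak-star limits $\mu=\lim_l\sum_{i=1}^l\lambda_{i,l}a_{i,l}$, where the $a_{i,l}$ are $\beta$-atoms and $\limsup_l\sum_i|\lambda_{i,l}|<\infty$. The norm of $\mu$ is the infimum of this upper limit over all representations.
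\end{definition}

The norm is invariant under translations and under $\mu\mapsto\mu_\delta$. We use the facts that $DS_\beta\hookrightarrow DS_\alpha$ for $\alpha<\beta$ and that $DS_n=\mathcal H^1$ \cite[\S1.2]{SS}. Integrating the heat kernel over dyadic annuli, as in \cite[Example 1.4]{SS}, one sees that if
\begin{align}\label{frostman}
\operatorname{supp}a\subset Q,\qquad a(Q)=0,\qquad |a|(B(x,r))\lesssim(r/\ell)^\beta\quad\text{for all }x,r,
\end{align}
then $a$ is a bounded multiple of a $\beta$-atom.

Fix an even $\Phi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and put $\phi(r)=\Phi(r)-\Phi(2r)$. Let $\phi_0(\xi)=\Phi(|\xi|)$ and $\phi_j(\xi)=\phi(2^{-j}|\xi|)$ for $j\geq1$. Let $P_j$ be the operator with multiplier $\phi_j$, and set $P_{-1}=0$. As in \cite{BS} we use the wider projection $\tP_j=P_{j-1}+P_j+P_{j+1}$, which satisfies $P_j\tP_j=P_j$. The following bounds are essentially those of \cite{SS}.

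\begin{lemma}\label{lem-atom}
Let $a$ be a $\beta$-atom adapted to $Q$. For $j\geq0$ and $1\leq q\leq\infty$,
\begin{align}
2^{-jn/q'}\|\tP_ja\|_q&\lesssim\min\{2^j\ell,(2^j\ell)^{-\beta/q'}\},\label{atom-q}\\
\|\tP_ja\|_{L^1(\R^n\setminus2Q)}&\lesssim(2^j\ell)^{-1}.\label{atom-tail}
\end{align}
\end{lemma}

\begin{proof}
The kernel of $\tP_j$ is $2^{jn}\eta(2^j\cdot)$, where $\eta$ is one of three Schwartz functions with compactly supported Fourier transform. The decay of $\eta$ gives \eqref{atom-tail}. Since $a(Q)=0$, we have $\|\tP_ja\|_q\lesssim \ell\,2^j2^{jn/q'}\|\nabla\eta\|_q$, which is the first bound in \eqref{atom-q}.

Next, $\tP_j$ is the composition of $e^{4^{-j}\Delta}$ with the multiplier $\widehat\eta(2^{-j}\xi)e^{4\pi^2|2^{-j}\xi|^2}$, whose kernel is bounded in $L^1$ uniformly in $j$. Hence $\|\tP_ja\|_\infty\lesssim2^{jn}(2^j\ell)^{-\beta}$. Together with $\|\tP_ja\|_1\lesssim1$ and H\"older's inequality, this gives the second bound.
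\end{proof}

In order to treat $T_b$ and the Cauchy problem together, we work with the following class of operators.

\begin{definition}
A wave multiplier of order $-b$ is an operator $T$ with Fourier multiplier $m(|\xi|)$, where $m\in C^\infty([0,\infty))$ and, for $r\geq1$,
\begin{align*}
m(r)=\sum_\pm\big(c_\pm r^{-b}+e_\pm(r)\big)e^{\pm2\pi ir},\qquad|e_\pm^{(k)}(r)|\leq C_kr^{-b-1-k}\quad(k\geq0),
\end{align*}
with $(c_+,c_-)\neq(0,0)$. Its coefficients are the numbers $A_\pm=c_\pm e^{\pm i\pi(n-1)/4}$.
\end{definition}

For $m(r)=(1+16\pi^4r^2)^{-b/2}e^{2\pi ir}$ we have
\begin{align}\label{conjugate}
T_b(\mu_{1/2\pi})=(T\mu)_{1/2\pi},\qquad A_+\neq0,\qquad A_-=0.
\end{align}
For any wave multiplier $T$, let $K$ and $K^j$ be the convolution kernels of $T$ and $P_jT$. Then $T\mu=\sum_{j\geq0}K^j*\mu$ in $\mathcal S'$, and $K^j*\mu=K^j*\tP_j\mu$.

We have $K^0\in L^1\cap C_0$. Indeed, $\widehat{K^0}$ is integrable and equals
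\begin{align*}
m(0)\phi_0(\xi)+\sum_{j\leq0}(m(|\xi|)-m(0))\phi(2^{-j}|\xi|),
\end{align*}
and by rescaling, the kernel of the $j$th term has $L^1$ norm $O(2^j)$. For $j\geq1$ we need a form of the classical kernel asymptotics (compare \cite{M1,M2}) which keeps track of the leading term.

\begin{lemma}\label{lem-kernel}
Let $T$ be a wave multiplier of order $-b$, and define the Schwartz function
\begin{align*}
\kappa(s)=\int_0^\infty\phi(r)r^{b_1-b}\big(A_+e^{-2\pi irs}+A_-e^{2\pi irs}\big)\,dr.
\end{align*}
For all $j\geq1$, $N\geq0$ and $x\in\R^n$, with $s=|x|-1$,
\begin{align}\label{asymp}
K^j(x)=2^{j(b_\infty-b)}\Big[\kappa(2^js)+O_N\big(2^{-j}(1+2^j|s|)^{-N}\big)\Big].
\end{align}
\end{lemma}

\begin{proof}
In polar coordinates,
\begin{align*}
K^j(x)=\int_0^\infty\phi(2^{-j}r)m(r)\widehat\omega(rx)r^{n-1}\,dr.
\end{align*}
If $|x|\leq1/2$, write $\widehat\omega$ as an integral over $\theta\in S^{n-1}$. The phases are then $2\pi r(\pm1-x\cdot\theta)$, with $|\pm1-x\cdot\theta|\geq1/2$. Integration by parts in $r$ shows that $K^j(x)$ decays faster than any power of $2^{-j}$. So does $\kappa(2^js)$, and \eqref{asymp} follows.

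For $|x|\geq1/2$ we use the Bessel function asymptotics \cite[Chapter VIII]{Stein}: for $|y|\geq1/2$ one has $\widehat\omega(y)=\sum_\pm h_\pm(|y|)e^{\pm2\pi i|y|}$, where $h_\pm(t)-e^{\mp i\pi(n-1)/4}t^{-b_1}$ is a symbol of order $-b_1-1$. Replace $r$ by $2^jr$. Then $K^j(x)$ equals $2^{j(b_\infty-b)}|x|^{-b_1}$ times the sum over $\epsilon,\epsilon'\in\{\pm1\}$ of
\begin{align*}
\int_0^\infty\phi(r)r^{b_1-b}\big(c_\epsilon e^{-\epsilon' i\pi(n-1)/4}+2^{-j}R_{\epsilon,\epsilon'}(r)\big)e^{2\pi i2^jr(\epsilon+\epsilon'|x|)}\,dr,
\end{align*}
where $R_{\epsilon,\epsilon'}$ and its derivatives are bounded on $[1/2,2]$ uniformly in $j$ and $x$. The leading parts of the two terms with $\epsilon'=-\epsilon$ add up to $\kappa(2^js)$. Integration by parts bounds everything else by $C_N2^{-j}(1+2^j|s|)^{-N}$. Finally, $|x|^{-b_1}$ is bounded and equals $1+O(|s|)$, and $s\kappa(2^js)$ obeys the same error bound.
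\end{proof}

In particular,
\begin{align}
|K^j(x)|&\lesssim2^{j(b_\infty-b)}\big(1+2^j\big||x|-1\big|\big)^{-N}&&(j\geq1),\label{pointwise}\\
\|K^j\|_p&\lesssim2^{j(b_p-b)},\qquad \|K^j*f\|_2\lesssim2^{-jb}\|f\|_2&&(j\geq0),\label{norms}
\end{align}
the last bound by Plancherel's theorem. By \eqref{pointwise}, $K$ is a continuous function away from $S^{n-1}$, and
\begin{align}\label{tail}
\int_{|x|\geq2}|K(x)|\,dx<\infty.
\end{align}
Since $T\rho$ is bounded, \eqref{tail} also shows that $T\rho\in L^1$.

\begin{lemma}\label{lem-noncritical}
Let $p\in[1,\infty]$ and $\beta\in(0,n]$. A wave multiplier of order $-b$ is bounded from $DS_\beta$ to $L^p$ if $b>b_p$, and is not bounded if $b<b_p$.
\end{lemma}

\begin{proof}
If $b>b_p$, then $K\in L^p$ by \eqref{norms}, so $T$ maps $M_b$ to $L^p$. For the second claim, \eqref{asymp} and $\kappa\not\equiv0$ give $\|K^j\|_p\gtrsim2^{j(b_p-b)}$ for large $j$. But $K^j=T\check\phi_j$, and the functions $\check\phi_j$, $j\geq1$, are bounded in $\mathcal H^1\hookrightarrow DS_\beta$.
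\end{proof}

\begin{lemma}\label{lem-sing}
Let $T$ be a wave multiplier of order $-b$, and write $s=|x|-1$.
\begin{enumerate}
\item[(a)] If $b=b_\infty$, then $K\in L^1$ and $K(x)=(A_++A_-)\log^+(1/|s|)+O(1)$.
\item[(b)] If $b=b_1$, then $K(x)=\dfrac{A_+-A_-}{2\pi is}+O(\log(2/|s|))$ for $0<|s|\leq1$.
\item[(c)] If $b=b_1$ and $A_+=A_-$, then $K-A_+\omega\in L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrability follows from \eqref{norms}. The errors in \eqref{asymp} add up to $O(1)$. Splitting the sum at $2^j|s|=1$ gives
\begin{align*}
\sum_{j\geq1}\kappa(2^js)=\kappa(0)\log_2^+(1/|s|)+O(1),
\end{align*}
and $\kappa(0)=(A_++A_-)\int_0^\infty\phi(r)\,dr/r=(A_++A_-)\log2$.

(b) The errors in \eqref{asymp} are now $O((1+2^j|s|)^{-N})$, and add up to $O(\log(2/|s|))$. The main terms telescope:
\begin{align}\label{telescope}
\sum_{j=1}^J2^j\kappa(2^js)=\int_0^\infty\big(\Phi(2^{-J}r)-\Phi(r)\big)\big(A_+e^{-2\pi irs}+A_-e^{2\pi irs}\big)\,dr.
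\end{align}
The contribution of $\Phi(r)$ is bounded. For $s\neq0$, two integrations by parts show that $\int_0^\infty\Phi(2^{-J}r)e^{\mp2\pi irs}\,dr\to\pm(2\pi is)^{-1}$ as $J\to\infty$.

(c) The $j$th error has $L^1$ norm $O(2^{-j})$. The right side of \eqref{telescope} equals $A_+(2^J\widehat\Phi(2^Js)-\widehat\Phi(s))$, which converges in $\mathcal S'(\R^n)$ to $A_+\omega-A_+\widehat\Phi(|x|-1)$.
\end{proof}

The last lemma of this section reduces our estimates to atoms.

\begin{lemma}\label{lem-reduction}
Let $X$ be $L^{p,1}(\R^n)$, $1<p<\infty$, or $L^p(E)$, $1\leq p\leq\infty$, with $E\subset\R^n$ measurable. If $\sum_j\|K^j*a\|_X\leq M$ for every $\beta$-atom $a$, then $\sum_j\|K^j*\mu\|_X\leq M\|\mu\|_{DS_\beta}$ for every $\mu\in DS_\beta$.
\end{lemma}

\begin{proof}
Suppose $\mu^l=\sum_i\lambda_{i,l}a_{i,l}\to\mu$ weakly-star. Since $K^j\in C_0$, we have $K^j*\mu^l\to K^j*\mu$ pointwise. The Fatou property of $X$ and Fatou's lemma for series give
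\begin{equation*}
\sum_j\|K^j*\mu\|_X\leq\liminf_l\sum_j\|K^j*\mu^l\|_X\leq M\limsup_l\sum_i|\lambda_{i,l}|.\qedhere
\end{equation*}
\end{proof}

\section{The estimate for \texorpdfstring{$1<p<\infty$}{1<p<infinity}}\label{sec-mid}
In this range it suffices to measure $\tP_ja$ in $L^q$ for some $q>1$, where \eqref{atom-q} gives decay for every $\beta>0$.

\begin{proposition}\label{prop-mid}
Let $1<p<\infty$, $\beta\in(0,n]$, and let $T$ be a wave multiplier of order $-b_p$. Then $\sum_j\|K^j*\mu\|_{L^{p,1}}\lesssim\|\mu\|_{DS_\beta}$.
\end{proposition}

\begin{proof}
By \eqref{norms}, the inequality
\begin{align}\label{qr}
\|K^j*f\|_r\lesssim2^{j(b_r-b_p-n/q')}\|f\|_q
\end{align}
holds for $(q,r)=(1,1)$, $(1,\infty)$ and $(2,2)$. The exponent is affine in $(1/q,1/r)$. By the Riesz--Thorin theorem, \eqref{qr} therefore holds whenever $1\leq q\leq r\leq q'$.

Fix $1<q<\min\{p,p'\}$, and define $\vartheta\in(0,1)$ by $1/p=(1-\vartheta)/q+\vartheta/q'$. Then $b_p=(1-\vartheta)b_q+\vartheta b_{q'}$. Combining the inequality $\|g\|_{L^{p,1}}\lesssim\|g\|_q^{1-\vartheta}\|g\|_{q'}^\vartheta$ with \eqref{qr} for $r=q$ and $r=q'$, we get
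\begin{align*}
\|K^j*f\|_{L^{p,1}}\lesssim2^{-jn/q'}\|f\|_q.
\end{align*}
Take $f=\tP_ja$, where $a$ is a $\beta$-atom. By \eqref{atom-q},
\begin{align*}
\sum_{j\geq0}\|K^j*a\|_{L^{p,1}}\lesssim\sum_{j\in\Z}\min\{2^j\ell,(2^j\ell)^{-\beta/q'}\}\lesssim1,
\end{align*}
and Lemma \ref{lem-reduction} applies.
\end{proof}

In view of \eqref{conjugate}, this proves Theorem \ref{thm-besov}; the dilation only replaces the $P_j$ by an equivalent dyadic decomposition. For $1<p\leq2$, the weaker estimate in $L^p$ can also be obtained by composing the Sobolev inequality \cite[Theorem A]{SS} with the $L^p$ estimate of \cite{M1,Peral}, because $b_p=n/p'+(n-1)(1/p-1/2)$.

\section{The estimate for \texorpdfstring{$p=\infty$}{p=infinity}}\label{sec-infty}

\begin{proposition}\label{prop-infty}
Let $T$ be a wave multiplier of order $-b_\infty$.
\begin{enumerate}
\item[(a)] If $\beta>n-1$, or if $A_+=-A_-$, then $T$ is bounded from $DS_\beta$ to $L^\infty$.
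\item[(b)] If $A_+\neq-A_-$, there is a compactly supported $u\in BV(\R^n)$ such that $\partial_1u\in DS_{n-1}$ and $T\partial_1u\notin L^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $A_+=-A_-$, then $K$ is bounded by Lemma \ref{lem-sing}(a), and we are done. Let $\beta>n-1$ and let $a$ be a $\beta$-atom adapted to $Q$. By \eqref{norms} we have $\|K^j\|_\infty\lesssim1$, so \eqref{atom-q} gives $\|K^j*a\|_\infty\lesssim\min\{2^j\ell,1\}$. This controls the term $j=0$ and the sum over $2^j\ell\leq1$.

Now let $j\geq1$ and $2^j\ell>1$. For every $x$ and $r$, the set $\partial B(x,r)\cap2Q$ lies in the boundary of a convex subset of $2Q$, so its area is $O(\ell^{n-1})$. By \eqref{pointwise} and polar coordinates about $x$,
\begin{align*}
\int_{2Q}|K^j(x-y)|\,dy\lesssim\ell^{n-1}\int_0^\infty(1+2^j|r-1|)^{-2}\,dr\lesssim2^{-j}\ell^{n-1}.
\end{align*}
Lemma \ref{lem-atom} then gives
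\begin{align*}
|K^j*\tP_ja(x)|&\lesssim2^{-j}\ell^{n-1}\|\tP_ja\|_\infty+\|\tP_ja\|_{L^1(\R^n\setminus2Q)}\\
&\lesssim(2^j\ell)^{n-1-\beta}+(2^j\ell)^{-1}.
\end{align*}
Hence $\sum_j\|K^j*a\|_\infty\lesssim1$, and Lemma \ref{lem-reduction} applies.

(b) Take a nonnegative $\chi\in C_c^\infty(B(e_1,1/2))$ with $\chi(e_1)>0$, and let $u=\chi1_{B(0,1)}$. Then $\partial_1u=h-\nu$, where $h=1_{B(0,1)}\partial_1\chi$ is bounded and $\nu=x_1\chi\,\omega$ is a nonzero positive measure. The measure $\partial_1u$ satisfies \eqref{frostman} with $\beta=n-1$.

Since $K\in L^1$, the function $K*h$ is bounded. On the other hand, Lemma \ref{lem-sing}(a) shows that for almost every $x$,
\begin{align*}
K*\nu(x)=(A_++A_-)\int\log^+\frac1{\big||x-y|-1\big|}\,d\nu(y)+O(1).
\end{align*}
For $|y|=1$ we have $||x-y|-1|\leq|x|$. The integral is therefore at least $\nu(\R^n)\log(1/|x|)$, so $T\partial_1u$ is essentially unbounded near the origin.
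\end{proof}

\section{The estimate for \texorpdfstring{$p=1$}{p=1}}\label{sec-one}
Throughout this section $T$ is a wave multiplier of order $-b_1$.

\subsection{Dimension \texorpdfstring{$\beta>1$}{beta>1}}
For small cubes we apply the Cauchy--Schwarz inequality on a thin annulus, following Miyachi and \cite[Lemma 4.2]{BS}. We do this one frequency at a time, and only for frequencies above $1/\ell$. The resulting threshold $\beta>1$ is familiar from the study of unions of spheres \cite{Wolff,Oberlin,ST}.

\begin{proposition}\label{prop-one}
Let $\beta>1$ and $\mu\in DS_\beta$. Then $T\mu\in L^1_{loc}$ and
\begin{align*}
\|T\mu\|_{L^1(E)}\lesssim\log(2+|E|)\|\mu\|_{DS_\beta}
\end{align*}
for every set $E$ of finite measure. If in addition $\beta=n$ or $A_+=A_-$, then $\|T\mu\|_1\lesssim\|\mu\|_{DS_\beta}$.
\end{proposition}

\begin{proof}
Let $a$ be a $\beta$-atom adapted to a cube $Q$, which we may take centered at the origin. By \eqref{norms} and \eqref{atom-q},
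\begin{align}\label{two-bounds}
\|K^j*a\|_1\lesssim\min\{2^j\ell,1\},\qquad\|K^j*a\|_2\lesssim2^{j/2}(2^j\ell)^{-\beta/2}.
\end{align}

Suppose first that $\ell\leq1$. The set $Q^*=\{x:||x|-1|\leq2\sqrt n\,\ell\}$ has measure $O(\ell)$. If $x\notin Q^*$ and $y\in Q$, then $||x-y|-1|\geq\ell$. Thus for $2^j\ell>1$, the bound \eqref{pointwise} gives $\|K^j*a\|_{L^1(\R^n\setminus Q^*)}\lesssim(2^j\ell)^{-1}$. Also,
\begin{align*}
\|K^j*a\|_{L^1(Q^*)}\lesssim\ell^{1/2}\|K^j*a\|_2\lesssim(2^j\ell)^{(1-\beta)/2}.
\end{align*}
Consequently
\begin{align}\label{small}
\sum_{j\geq0}\|K^j*a\|_1\lesssim\sum_{2^j\ell\leq1}2^j\ell+\sum_{2^j\ell>1}\Big((2^j\ell)^{-1}+(2^j\ell)^{(1-\beta)/2}\Big)\lesssim1.
\end{align}
If instead $\ell>1$, then \eqref{two-bounds} and the Cauchy--Schwarz inequality on $E$ give
\begin{align}\label{large}
\sum_{j\geq0}\|K^j*a\|_{L^1(E)}\lesssim\sum_{j\geq0}\min\{1,|E|^{1/2}2^{j(1-\beta)/2}\}\lesssim\log(2+|E|).
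\end{align}
The first assertion now follows from Lemma \ref{lem-reduction}.

If $A_+=A_-$, then $K$ is a finite measure by Lemma \ref{lem-sing}(c). The locally integrable function $T\mu$ therefore satisfies $\|T\mu\|_1\lesssim|\mu|(\R^n)\leq\|\mu\|_{DS_\beta}$.

The case $\beta=n$ is Miyachi's estimate, and we recall the argument. By the atomic decomposition of $\mathcal H^1$ and \eqref{small}, it suffices to consider an atom with $\ell>1$ and $\|a\|_\infty\leq\ell^{-n}$. Since $T$ is bounded on $L^2$, we have $\|Ta\|_{L^1(5Q)}\lesssim\ell^{n/2}\|a\|_2\leq1$. The integral outside $5Q$ is bounded by \eqref{tail}.
\end{proof}

\subsection{The obstruction at large scales}
When $\beta<n$, an atom on a large cube may consist of many separated bumps, each close to a point mass.

\begin{proposition}\label{prop-large}
Suppose $A_+\neq A_-$ and $0<\beta<n$. There are constants $c,C>0$ such that for every integer $L\geq2$ there is $a\in C_c^\infty(\R^n)$ with
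\begin{align*}
\|a\|_{DS_\beta}\leq C,\qquad\|Ta\|_{L^1(B(0,14\sqrt nL))}\geq c\log L-C.
\end{align*}
\end{proposition}

\begin{proof}
Let $\delta=L^{1-n/\beta}<1$ and $Z=\{10,20,\dots,10L\}^n$, and set
\begin{align*}
a(x)=L^{-n}\sum_{z\in Z}(\rho_\delta-\rho)(x-z).
\end{align*}
This function has mean zero and is supported in $[0,11L]^n$. A ball of radius $r\leq1$ meets the support of at most one summand, so
\begin{align*}
\int_{B(x,r)}|a|\lesssim L^{-n}\min\{1,(r/\delta)^n\}\leq L^{-n}(r/\delta)^\beta=(r/L)^\beta.
\end{align*}
For $r>1$ we have $\int_{B(x,r)}|a|\lesssim\min\{1,(r/L)^n\}\leq(r/L)^\beta$. Thus \eqref{frostman} holds uniformly in $L$.

Let $s=|x|-1\in(2\delta,1/2)$. If $|y|\leq\delta$, then $s/2\leq|x-y|-1\leq3s/2$. Since $\rho\geq0$, Lemma \ref{lem-sing}(b) gives
\begin{align*}
|T\rho_\delta(x)|\geq\frac{|A_+-A_-|}{3\pi s}-C\log\frac2s.
\end{align*}
Integrating in $x$, we see that $g=T(\rho_\delta-\rho)$ satisfies $\|g\|_{L^1(B(0,4))}\geq c\log(1/\delta)-C$. By \eqref{tail}, $\|g\|_{L^1(\R^n\setminus B(0,4))}\leq C$. The balls $B(z,4)$, $z\in Z$, are disjoint and contained in $B(0,14\sqrt nL)$. Splitting $g$ into its parts inside and outside $B(0,4)$, we obtain
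\begin{align*}
\|Ta\|_{L^1(B(0,14\sqrt nL))}&\geq\|g\|_{L^1(B(0,4))}-\|g\|_{L^1(\R^n\setminus B(0,4))}\\
&\geq c\,(n/\beta-1)\log L-C.\qedhere
\end{align*}
\end{proof}

\subsection{Dimension \texorpdfstring{$\beta\leq1$}{beta at most 1}}
We first show that on highly concentrated data, $T$ controls the Hilbert transform $H$ of the Radon transform. For $f\in C_c^\infty(\R^n)$ and $\theta\in S^{n-1}$, let $R_\theta f\in C_c^\infty(\R)$ be the density of the image of $f\,dy$ under $y\mapsto\theta\cdot y$.

\begin{lemma}\label{lem-radon}
If $A_+\neq A_-$, then for all $f\in C_c^\infty(\R^n)$,
\begin{align*}
\int_{S^{n-1}}\|HR_\theta f\|_{L^1(\R)}\,d\omega(\theta)\lesssim\|f\|_1+\liminf_{l\to\infty}\|T(f_{2^{-l}})\|_{L^1(B(0,2))}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $\theta\in S^{n-1}$ and $s\in\R$. Put $h=R_\theta f$, $\delta=2^{-l}$ with $l\geq2$, and $x=(1+\delta s)\theta$. Uniformly for $y\in\operatorname{supp}f$, we have $|x-\delta y|-1=\delta(s-\theta\cdot y)+O(\delta^2)$. Hence by \eqref{asymp}, for each fixed $k\in\Z$,
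\begin{align*}
\lim_{l\to\infty}\delta\,K^{l+k}*f_\delta(x)&=\int_{\R^n}2^k\kappa\big(2^k(s-\theta\cdot y)\big)f(y)\,dy\\
&=\int_0^\infty\phi(2^{-k}r)\big(A_+\widehat h(-r)e^{-2\pi irs}+A_-\widehat h(r)e^{2\pi irs}\big)\,dr.
\end{align*}
Since $f$ is smooth, for all $k\geq-l$ we have
\begin{align*}
\delta\|K^{l+k}*f_\delta\|_\infty\leq\delta\|K^{l+k}\|_\infty\|\tP_{l+k}f_\delta\|_1\leq C_f\,2^k\min\{1,4^{-k}\}.
\end{align*}
We may therefore sum over $k$ by dominated convergence, and obtain
\begin{align*}
\lim_{l\to\infty}\delta\,T(f_\delta)\big((1+\delta s)\theta\big)=\frac{A_++A_-}{2}h(s)+\frac{A_+-A_-}{2i}Hh(s).
\end{align*}
In polar coordinates,
\begin{align*}
\|T(f_\delta)\|_{L^1(B(0,2))}=\int_{S^{n-1}}\int_{|s|<1/\delta}\big|\delta\,T(f_\delta)((1+\delta s)\theta)\big|(1+\delta s)^{n-1}\,ds\,d\omega(\theta).
\end{align*}
The claim follows from Fatou's lemma and $\|R_\theta f\|_{L^1(\R)}\leq\|f\|_1$.
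\end{proof}

Next we construct a Lipschitz graph, half of which has small projections in a whole interval of directions. This is a version of the classical Venetian blind construction; see \cite{Davies,Falconer}.

\begin{lemma}\label{lem-blind}
For every integer $N\geq2$ there are a continuous piecewise linear $v\colon[0,1]\to\R$ with $v(0)=v(1)=0$ and $|v'|\leq1$, a set $G\subset[0,1]$ with $|G|=1/2$, and $\varepsilon\in(0,1)$, with the following property. For every $\tau\in[0,1]$, the $\varepsilon$-neighborhood of $\{v(x)-\tau x:x\in G\}$ has measure at most $5/N$.
\end{lemma}

\begin{proof}
For $0\leq k\leq N$ we construct functions $v_k$ and decreasing sets $G_k$, each a union of $M_k$ intervals, such that $v_k'=k/N$ on $G_k$ and $v_k'=-1$ elsewhere. Start with $v_0=0$ and $G_0=[0,1]$.

Given $v_k$, divide each interval of $G_k$ into short subintervals. On each of these, replace $v_k$ by the continuous function with the same endpoint values which has slope $(k+1)/N$ on an initial segment and slope $-1$ on the rest. This defines $v_{k+1}$, and $G_{k+1}$ is the union of the initial segments. Clearly $M_{k+1}\geq M_k$. We take the subintervals so short that $\|v_{k+1}-v_k\|_\infty\leq2^{-k-1}/(NM_k)$. Then $\|v_N-v_k\|_\infty\leq1/(NM_k)$ for every $k$.

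Set $v=v_N$, $G=G_N$ and $\varepsilon=1/(NM_N)$. Since $v'=1$ on $G$, $v'=-1$ elsewhere, and $v(0)=v(1)$, we have $|G|=1/2$. Given $\tau$, choose $k$ with $|\tau-k/N|\leq1/N$. The image of $G_k$ under $x\mapsto v_k(x)-\tau x$ is a union of $M_k$ intervals of total length at most $1/N$. Its $2/(NM_k)$-neighborhood has measure at most $5/N$ and contains the set in the statement.
\end{proof}

\begin{proposition}\label{prop-div}
If $A_+\neq A_-$, there is a sequence of divergence free fields $F\in C_c^\infty(\R^n;\R^n)$ along which $\|F\|_1$ and $\|F_1\|_{DS_1}$ are bounded, while $\|TF_1\|_{L^1(B(0,2))}\to\infty$. Here $F_1$ denotes the first component of $F$.
\end{proposition}

\begin{proof}
Take $N,v,G,\varepsilon$ as in Lemma \ref{lem-blind}, and let $w(x)=-2\min\{x,1-x\}$. Let $\Gamma\subset\R^2\times\{0\}$ be the closed curve which follows the graph of $v$ from left to right and returns along the graph of $w$. Integration of vector fields along $\Gamma$ defines a divergence free vector measure of mass at most $4$. Its first component is $\nu-\nu'$, where $\nu$ and $\nu'$ are the images of Lebesgue measure on $[0,1]$ under $x\mapsto(x,v(x),0)$ and $x\mapsto(x,w(x),0)$.

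Let $F$ be the convolution of this vector measure with $\rho_{\varepsilon/2}$, and put $f=F_1$. Then $\|F\|_1\leq4$. The function $f$ has mean zero, is supported in $[-2,2]^n$, and satisfies $\int_{B(x,r)}|f|\leq4r$. By \eqref{frostman}, $\|f\|_{DS_1}\lesssim1$ uniformly in $N$.

The set $\Theta=\{\theta\in S^{n-1}:\theta_2\geq1/2,\ -\theta_2\leq\theta_1\leq0\}$ has positive measure. Fix $\theta\in\Theta$ and let $\tau=-\theta_1/\theta_2\in[0,1]$. Write $R_\theta f=h_1-h_2$, where $h_1,h_2\geq0$ are the contributions of $\nu$ and $\nu'$. Since $\theta\cdot(x,v(x),0)=\theta_2(v(x)-\tau x)$, Lemma \ref{lem-blind} provides a bounded open set $U\subset\R$ with
\begin{align*}
|U|\leq5/N,\qquad\int_Uh_1\geq1/2.
\end{align*}
On each of the two linear pieces of $w$ we have $\theta_2|w'-\tau|\geq1/2$, and so $h_2\leq4$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R$, and set $g=\log^+(N\mathcal M1_U)$. Then $0\leq g\leq\log N$, and $g=\log N$ on $U$. By the weak type inequality,
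\begin{align*}
\|g\|_{L^1(\R)}=\int_0^\infty|\{\mathcal M1_U>e^t/N\}|\,dt\lesssim N|U|\lesssim1.
\end{align*}
By the theorem of Coifman and Rochberg \cite{CR}, $\|\log\mathcal M1_U\|_{BMO}$ is bounded by an absolute constant, and hence so is $\|g\|_{BMO}$. The duality of $\mathcal H^1(\R)$ and $BMO(\R)$ \cite{FS} now yields
\begin{align*}
\tfrac12\log N-C\leq\int_\R g\,R_\theta f\lesssim\|R_\theta f\|_{L^1(\R)}+\|HR_\theta f\|_{L^1(\R)}.
\end{align*}
Integrate over $\Theta$ and apply Lemma \ref{lem-radon}. We find $\delta>0$ such that
\begin{align*}
\|T(f_\delta)\|_{L^1(B(0,2))}\geq c\log N-C,
\end{align*}
with $c,C>0$ independent of $N$. Dilating $F$ by this $\delta$ preserves the divergence constraint and both norms, so letting $N\to\infty$ proves the proposition.
\end{proof}

When $A_+=A_-$ the Hilbert transform is absent, and we use an unrectifiable set instead.

\begin{proposition}\label{prop-cantor}
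If $A_+=A_-$, there is $a\in DS_1$ such that $Ta\notin L^1_{loc}$.
\end{proposition}

\begin{proof}
Let $\mathcal C\subset[0,1]^2$ be the four corner Cantor set. It is compact and purely unrectifiable, it has positive finite length, and it carries a probability measure $\nu$ with $\nu(B(x,r))\lesssim r$. Simon and Taylor \cite[Corollary 2.4]{ST} proved that $X+S^1$ has zero area for every compact purely unrectifiable $X\subset\R^2$ of positive finite length. By scaling, $\mathcal C+rS^1$ has zero area for every $r>0$.

Regard $\mathcal C$ as a subset of $\R^2\times\{0\}\subset\R^n$. Slicing by planes parallel to $\R^2\times\{0\}$ gives $|\mathcal C+S^{n-1}|=0$. The measure $a=\nu-\nu(\cdot-2e_1)$ satisfies \eqref{frostman} with $\beta=1$, and $\omega*a$ is supported on a compact null set. Moreover $\omega*a\neq0$, because its Fourier transform is a product of two nonzero real analytic functions. By Lemma \ref{lem-sing}(c), $Ta$ differs from the nonzero singular measure $A_+\,\omega*a$ by an integrable function.
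\end{proof}

\section{Proofs of the main results}\label{sec-proofs}
Lemma \ref{lem-noncritical}, Propositions \ref{prop-mid}, \ref{prop-infty}, \ref{prop-one}, \ref{prop-large} and \ref{prop-cantor}, and the nesting of the spaces $DS_\beta$ together give the following classification.

\begin{theorem}\label{thm-general}
A wave multiplier of order $-b$ is bounded from $DS_\beta(\R^n)$ to $L^p(\R^n)$ if and only if either $b>b_p$, or $b=b_p$ and one of the following holds:
\begin{enumerate}
\item[(i)] $1<p<\infty$;
\item[(ii)] $p=\infty$, and either $\beta>n-1$ or $A_+=-A_-$;
\item[(iii)] $p=1$, and either $\beta=n$, or both $\beta>1$ and $A_+=A_-$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-local}]
By \eqref{conjugate}, $T_b$ is a dilate of a wave multiplier with $A_+\neq\pm A_-$. Theorem \ref{thm-main} is therefore a special case of Theorem \ref{thm-general}. In Theorem \ref{thm-local}, the upper bound is Proposition \ref{prop-one}, the logarithmic lower bound is Proposition \ref{prop-large}, and the failure for $\beta\leq1$ is Proposition \ref{prop-div}.
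\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fio}]
Let $\mathcal A$ have order $-b$, and let $\mathcal K_j(x,y)$ be the kernel of $\mathcal A_j=\mathcal AP_j$. We use the following estimates of Seeger, Sogge and Stein \cite{SSS}; see \cite[Chapter IX, \S\S3--4]{Stein}. First,
\begin{align}\label{sss}
\|\mathcal A_j\|_{L^2\to L^2}\lesssim2^{-jb},\qquad\sup_y\int|\mathcal K_j(x,y)|\,dx\lesssim2^{j(b_1-b)}.
\end{align}
Second, if $b=b_1$, then for every cube $Q$ of side $\ell\leq1$ there is a set $Q^*$ with $|Q^*|\lesssim\ell$ such that, for some fixed $\gamma>0$,
\begin{align*}
\sup_{y\in Q}\int_{\R^n\setminus Q^*}|\mathcal K_j(x,y)|\,dx\lesssim(2^j\ell)^{-\gamma}\qquad\text{whenever }2^j\ell>1.
\end{align*}
Since $\mathcal K_j(x,\cdot)\in C_0$, the proof of Lemma \ref{lem-reduction} applies. It thus suffices to bound $\sum_j\|\mathcal A_ja\|_p$ for a $\beta$-atom $a$. Note that $\mathcal A_ja=\mathcal A_j\tP_ja$.

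If $1<p\leq2$ and $b=b_p$, interpolation in \eqref{sss} gives $\|\mathcal A_j\|_{L^p\to L^p}\lesssim2^{-jn/p'}$, and we sum using \eqref{atom-q} with $q=p$.

If $p=1$, then \eqref{sss} and \eqref{atom-q} give \eqref{two-bounds} for $\mathcal A_ja$. For $\ell\leq1$ we argue as in \eqref{small}, with the present set $Q^*$ and with $(2^j\ell)^{-\gamma}$ in place of $(2^j\ell)^{-1}$. For $\ell>1$ we use \eqref{large}, taking for $E$ the compact support of $\sigma$ in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cauchy}]
By dilation we may assume $t=1$. The estimate \eqref{cauchy} for $g=0$, respectively $f=0$, is then the boundedness from $DS_\beta$ to $L^p$ of the wave multiplier of order $-b_p$ with
\begin{align*}
m(r)=\frac{\cos2\pi r}{(1+4\pi^2r^2)^{b_p/2}},\qquad\text{respectively}\qquad m(r)=\frac{\sin2\pi r}{2\pi r\,(1+4\pi^2r^2)^{(b_p-1)/2}}.
\end{align*}
In the first case $c_+=c_-$, so $A_+/A_-=i^{n-1}$. In the second case $c_+=-c_-$, so $A_+/A_-=-i^{n-1}$. Theorem \ref{thm-general} gives the assertions in which one datum vanishes. The estimate for all $f,g$ holds exactly when both operators are bounded. Since the two ratios differ, no exceptional case remains.
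\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-constraint}]
By dilation we may replace $T_{b_p}$ by the operator $T$ in \eqref{conjugate}. We use two embeddings, valid for each $k=1,\dots,n$:
\begin{align}\label{embeddings}
\|F_k\|_{DS_1}\lesssim|F|(\R^n)\ \text{ if }\operatorname{div}F=0,\qquad\|\partial_ku\|_{DS_{n-1}}\lesssim|Du|(\R^n).
\end{align}
The first is \cite[Example 1.10]{SS}, which rests on \cite{HS}. The second is due to Spector, Stockdale and Stolyarov \cite{SStSt}. Together with Proposition \ref{prop-mid}, they give both estimates for $1<p<\infty$.

For $p=\infty$, take $u$ from Proposition \ref{prop-infty}(b). Then $Du$ and the divergence free measure $(\partial_2u,-\partial_1u,0,\dots,0)$ are counterexamples. For $p=1$, Proposition \ref{prop-div} disproves the estimate in (a). It also disproves the estimate in (b) when $n=2$, since every divergence free field in $C_c^\infty(\R^2;\R^2)$ equals $(\partial_2u,-\partial_1u)$ for some $u\in C_c^\infty(\R^2)$.

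It remains to prove (b) for $p=1$ and $n\geq3$. Write $u=\rho*u+w$, so that $\|w\|_1+|Dw|(\R^n)\lesssim|Du|(\R^n)$. Since $T\rho\in L^1$, the term $TD(\rho*u)=T\rho*Du$ satisfies the required bound. Let $\{\chi(\cdot-z)\}_{z\in\Z^n}$ be a smooth partition of unity with $\operatorname{supp}\chi\subset B(0,n)$, and put $\mu^z=D(\chi(\cdot-z)w)$. Then
\begin{align*}
Dw=\sum_z\mu^z,\qquad\sum_z|\mu^z|(\R^n)\lesssim\|w\|_1+|Dw|(\R^n)\lesssim|Du|(\R^n).
\end{align*}
Because $n-1>1$, Proposition \ref{prop-one} and \eqref{embeddings} give $\|T\mu^z\|_{L^1(B(z,n+2))}\lesssim|\mu^z|(\R^n)$. By \eqref{tail}, the same bound holds outside $B(z,n+2)$. Summing over $z$ finishes the proof.
\end{proof}

\end{document}
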